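\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{\bf Theorem}
\newtheorem{lema}{\bf Lemma}[section]
\newtheorem{propo}[lema]{\bf Proposition}
\newtheorem{defi}[lema]{\bf Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A counting proof of the closing lemma\\ for strongly dissipative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Crovisier and Pujals proved that the periodic points of a strongly dissipative diffeomorphism
of the disc approximate the support of every invariant probability measure.
We give a simpler proof, in which a count of visiting times replaces the construction
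of a small rectangle around a close return. It needs no information on how the stable
manifolds depend on the point, and it applies to maps that are only continuous.
\end{abstract}

\section{Periodic points and separating curves}

A closing lemma turns recurrence into periodicity. In general one has to perturb the system,
as in Pugh's theorem~\cite{Pu}, but in some situations the periodic orbits are already there.
On the interval they are forced by the order (Young~\cite{Y}, Coven and Hedlund~\cite{CH}).
Near the support of a hyperbolic measure they are obtained by shadowing (Katok~\cite{K}).
A measure with a zero Lyapunov exponent on a surface falls under neither case.
Crovisier and Pujals~\cite{CP1} found a class of diffeomorphisms of the disc where such measures
can still be handled, because stable manifolds cut the disc as points cut the interval.
The purpose of this note is to simplify the proof of their closing lemma.
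\bigskip

Let $\DD$ be the open disc and let $f\colon \DD\to f(\DD)\subset \DD$ be a $C^r$-diffeomorphism, $r>1$,
such that $f(\DD)$ is relatively compact in $\DD$ and $|\det Df|<1$.
If an ergodic measure is not carried by a hyperbolic sink, then almost every point $x$ has a
one-dimensional stable manifold~\cite{Pe}. Its component through $x$ is denoted by $W^s_\DD(x)$.
It is an injectively immersed copy of $\RR$ contained in the \emph{stable set} of $x$,
$$\{y:\; d(f^k(x),f^k(y))\to 0 \text{ as } k\to+\infty\}.$$
The point $x$ divides this curve into two \emph{branches}.

\begin{defi}[\cite{CP1}]\label{d.strong}
Such a diffeomorphism is \emph{strongly dissipative} if, for each ergodic measure $\mu$ not carried by a hyperbolic sink,
both branches of $W^s_\DD(x)$ intersect $\DD\setminus f(\DD)$ for $\mu$-almost every $x$.
\end{defi}

These maps are called \emph{mildly dissipative} in the later papers~\cite{CPT,CP2}.
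The main examples are H\'enon maps with Jacobian of modulus less than $1/4$, restricted to a trapping disc~\cite{CP1}.
Here is the result that we reprove.

\begin{teo}[{Crovisier--Pujals~\cite[Theorem 4]{CP1}}]\label{t.closing}
Let $f$ be a strongly dissipative $C^r$-diffeomorphism of the disc, $r>1$.
Then the closure of the set of periodic points contains the support of every invariant probability measure.
In particular, if some ergodic measure is non-atomic, there are periodic points of arbitrarily large period.
\end{teo}

The proof in~\cite{CP1}, whose plan is also that of the exposition~\cite{CP2}, has five steps.
One takes a Pesin block, on which the local stable manifolds vary continuously in the $C^1$-topology.
One replaces the disc by a high iterate which cuts a short arc from the stable manifold of a point $x$ of the block,
and makes its boundary transverse to that arc.
A close return $f^n(x)$ to the block then gives a small rectangle.
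The recurrence of $x$ under $f^n$ and a first exit time select an iterate which moves both stable sides of the rectangle inwards.
Finally, a retraction and Brouwer's theorem give a fixed point of that iterate.

We keep the last step and drop the other four. The observation is that the two stable curves need not be close, short, or
on the same orbit. Take any two of them, through generic points of an ergodic measure $\mu$. They cut off disjoint closed
regions $A$ and $B$. By the ergodic theorem the first curve falls into $A$ with frequency at most $\mu(A)$, and the second falls into $B$
with frequency at most $\mu(B)$. So if the strip between them has positive measure, some iterate moves both curves inwards,
and the strip contains a periodic point. The pigeonhole principle then finishes the proof.

From smooth ergodic theory this uses only what was needed to state definition~\ref{d.strong}.
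Hence it proves a more general, topological statement. By a \emph{line} we mean a closed subset of the plane which is homeomorphic to $\RR$.

\begin{teo}\label{t.top}
Let $f\colon \RR^2\to\RR^2$ be a continuous map with bounded image and let $\mu$ be an ergodic invariant probability measure.
Assume that $\mu$-almost every point lies on a line contained in its stable set.
Then $\supp\mu$ is contained in the closure of the set of periodic points.
\end{teo}

The map need not be injective. The lines are not required to form an invariant family, nor to depend
continuously, or even measurably, on the point.

Besides the retraction, which is taken from~\cite[Section 6]{CP1}, two ingredients have antecedents.
The remark that it is enough to find a limit of periodic points somewhere on a generic stable manifold is used in
Dujardin's closing lemma for polynomial automorphisms of $\mathbb{C}^2$~\cite{D}.
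Lemma~\ref{l.three} is a countability argument of a kind that is classical in the study of cuttings of continua, see~\cite{W}.
For a related result on dendrites, see Blokh~\cite{B}.
Crovisier, Pujals and Tresser~\cite[Theorem F$'$]{CPT} have refined theorem~\ref{t.closing} in another direction,
by finding the periodic points inside a given invariant cellular continuum; we do not treat that refinement.


\section{Fixed points between two lines}

Let $\mu$ be an ergodic probability measure of a continuous map $f$ with relatively compact image.
A point $x$ is \emph{generic} if the measures $\frac1N\sum_{n=1}^{N}\delta_{f^n(x)}$ converge weakly to $\mu$.
By Birkhoff's theorem, almost every point is generic. For a generic point $x$ and a closed set $F$, weak convergence gives
\begin{equation}\label{e.frequency}
\limsup_{N\to+\infty}\frac 1N\,\#\{1\leq n\leq N:\; f^n(x)\in F\}\;\leq\; \mu(F).
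\end{equation}

\paragraph{The case of the interval.}
The idea is already visible for a map $f$ of $[0,1]$. Let $x<y$ be generic points with $\mu((x,y))>0$.
The times when $f^n(x)\leq x$ have upper density at most $\mu([0,x])$, and the times when $f^n(y)\geq y$
have upper density at most $\mu([y,1])$. The sum is less than $1$. So for some $n$ we have both $f^n(x)>x$ and $f^n(y)<y$,
and $f^n$ has a fixed point in $(x,y)$.

\paragraph{The case of the plane.}
We use three classical theorems, in the following form.
\begin{itemize}
\item[--] (Jordan, applied in the sphere.) The complement of a line $\gamma$ has two components, its \emph{sides},
and each has boundary $\gamma$. The closure of a side is called a \emph{half-plane}.
\item[--] (Tietze.) A continuous real function on a closed subset of the plane extends continuously to the plane.
In particular the plane retracts onto any line.
\item[--] (Brouwer.) A continuous map of the plane with bounded image has a fixed point.
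\end{itemize}
A set $E$ is \emph{wandering} if $f^n(E)\cap E=\emptyset$ for all $n\geq 1$.

\begin{propo}\label{p.strip}
Let $f\colon\RR^2\to\RR^2$ be continuous with bounded image and let $\mu$ be an ergodic probability measure.
Let $A,B$ be disjoint half-planes whose boundary lines $\alpha,\beta$ are wandering and each contain a generic point.
If the strip $R=\RR^2\setminus(A\cup B)$ has positive measure, then it contains a periodic point.
\end{propo}

\begin{proof}
Take generic points $x\in\alpha$ and $y\in\beta$. Since $\mu(A)+\mu(B)<1$, inequality~\eqref{e.frequency} gives
$n\geq 1$ such that $f^n(x)\notin A$ and $f^n(y)\notin B$.
The connected set $f^n(\alpha)$ avoids the boundary $\alpha$ of $A$ and has a point outside $A$.
The same holds for $\beta$ and $B$. Therefore
\begin{equation}\label{e.inwards}
f^n(\alpha)\cap A=\emptyset\quad\text{and}\quad f^n(\beta)\cap B=\emptyset.
\end{equation}
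Let $\rho\colon\RR^2\to\RR^2$ be a continuous map which retracts $A$ onto $\alpha$, retracts $B$ onto $\beta$,
and is the identity on the closed set $R\cup\alpha\cup\beta$. The map $f^n\circ\rho$ has a fixed point $p$.
If $p$ were in $A$, it would also be in $f^n(\alpha)$, contrary to~\eqref{e.inwards}. Likewise $p\notin B$.
So $p\in R$ and $f^n(p)=f^n(\rho(p))=p$.
\end{proof}


\section{Uncountably many lines: proof of theorem~\ref{t.top}}

If the theorem failed, uncountably many disjoint lines would avoid the closure of the periodic points.
But a compact set can be split by a line in only countably many ways, and this produces a strip which contradicts proposition~\ref{p.strip}.

\begin{lema}\label{l.three}
Let $K\subset\RR^2$ be compact and let $\Gamma$ be an uncountable family of pairwise disjoint lines which avoid $K$.
Then there are disjoint half-planes $A,B$, bounded by lines of $\Gamma$, such that
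$\RR^2\setminus(A\cup B)$ avoids $K$ and contains a line of $\Gamma$.
\end{lema}

\begin{proof}
Name the sides of each $\gamma\in\Gamma$ arbitrarily $\gamma^-$ and $\gamma^+$.
The sets $K\cap\gamma^\pm$ are compact. Hence $K$ is covered by two non-empty sets
$U^-\subset\gamma^-$ and $U^+\subset\gamma^+$, each a finite union of open discs with rational centers and radii.
There are countably many pairs $(U^-,U^+)$, so three lines of $\Gamma$ share the same pair.

Let $\gamma,\delta$ be two of these three. The line $\delta$ lies in one side of $\gamma$.
If $\delta\subset\gamma^+$, the connected set $\overline{\gamma^-}$ avoids $\delta$ and contains $U^-$, so
$\overline{\gamma^-}\subset\delta^-$. If $\delta\subset\gamma^-$, we get in the same way $\overline{\gamma^+}\subset\delta^+$,
that is $\overline{\delta^-}\subset\gamma^-$. The three lines can thus be numbered so that
$$\overline{\gamma_1^-}\subset\gamma_2^-\quad\text{and}\quad \overline{\gamma_2^-}\subset\gamma_3^-.$$
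The half-planes $A=\overline{\gamma_1^-}$ and $B=\overline{\gamma_3^+}$ are disjoint and avoid $\gamma_2$.
Their union contains $U^-\cup U^+$, hence $K$. See figure~\ref{f.three}.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[gray!15] (-5,-1.5) -- (-1.5,-1.5) .. controls (-2.2,-0.5) and (-0.9,0.5) .. (-1.5,1.5) -- (-5,1.5) -- cycle;
\fill[gray!15] (5,-1.5) -- (1.7,-1.5) .. controls (1.1,-0.5) and (2.3,0.5) .. (1.6,1.5) -- (5,1.5) -- cycle;
\draw[thick] (-1.5,-1.5) .. controls (-2.2,-0.5) and (-0.9,0.5) .. (-1.5,1.5) node[above] {$\gamma_1$};
\draw[thick] (0,-1.5) .. controls (-0.6,-0.5) and (0.6,0.5) .. (0,1.5) node[above] {$\gamma_2$};
\draw[thick] (1.7,-1.5) .. controls (1.1,-0.5) and (2.3,0.5) .. (1.6,1.5) node[above] {$\gamma_3$};
\draw[dashed] (-3.2,0.2) circle (0.8);
\draw[dashed] (3.3,0.2) circle (0.8);
\node at (-3.2,0.2) {$U^-$};
\node at (3.3,0.2) {$U^+$};
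\node at (-4.5,-1.1) {$A$};
\node at (4.5,-1.1) {$B$};
\node at (0.7,-1.1) {$R$};
\fill (0,0) circle (2pt);
\end{tikzpicture}
\end{center}
\caption{The set $K$ lies in $U^-\cup U^+$. In the proof of theorem~\ref{t.top}, the middle line carries a point of $\supp\mu$.\label{f.three}}
\end{figure}

\begin{proof}[\bf Proof of theorem~\ref{t.top}]
Let $K$ be the closure of the set of periodic points. It is compact and $f(K)\subset K$.
Assume by contradiction that $\mu(K)<1$.
The stable sets form a partition of the plane into Borel sets.
If $W$ is the stable set of a generic point, then all points of $W$ are generic, and moreover:
\begin{itemize}
\item[(a)] \emph{$W$ avoids $K$.} Otherwise a generic orbit stays in $K$, and $\mu(K)=1$ by~\eqref{e.frequency}.
\item[(b)] \emph{$W$ is wandering.} If $z$ and $f^n(z)$ both belong to $W$, the continuous function
$w\mapsto\min(1,d(w,f^n(w)))$ tends to $0$ along the orbit of $z$. Its integral is then zero,
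so almost every point is fixed by $f^n$ and again $\mu(K)=1$.
\item[(c)] \emph{$\mu(W)=0$.} The sets $f^{-n}(W)$, $n\geq0$, have equal measure and are pairwise disjoint by~(b).
\end{itemize}
Almost every point is generic, belongs to $\supp\mu$, and lies on a line contained in its stable set.
By~(c), uncountably many stable sets contain such a point. Choose one such point and its line in each of them.
These lines are pairwise disjoint, they avoid $K$ by~(a), and they are wandering by~(b).

By lemma~\ref{l.three}, two of them bound an open strip $R=\RR^2\setminus(A\cup B)$ which avoids $K$ and contains a third one.
Thus $R$ meets $\supp\mu$, so $\mu(R)>0$. By proposition~\ref{p.strip} there is a periodic point in $R$, a contradiction.
\end{proof}


\section{Back to the disc: proof of theorem~\ref{t.closing}}

Let $K$ be the closure of the set of periodic points. We have to show that $\mu(K)=1$ for every invariant probability measure $\mu$.
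By the ergodic decomposition we may assume that $\mu$ is ergodic. We may also assume that it is not carried by a sink,
since a sink is contained in $K$.

The open set $\Delta=f(\DD)$ is homeomorphic to the plane and has full measure.
Its closure $C$ in $\DD$ is compact, so $f(\Delta)$ lies in the compact set $f(C)\subset\Delta$.
We identify $\Delta$ with $\RR^2$ by a homeomorphism. Then $f|_\Delta$ is a continuous map of the plane with bounded image.
Its stable sets do not depend on the identification, because all orbits enter and remain in the compact set $f(C)$.

For almost every $x\in\Delta$, parametrize $W^s_\DD(x)$ by a continuous injection $\psi\colon\RR\to\DD$ with $\psi(0)=x$,
and let $(a,b)$ be the component of $0$ in $\psi^{-1}(\Delta)$. Strong dissipation says exactly that $a$ and $b$ are finite.
So $\psi([a,b])$ is a compact arc, and
$$\psi((a,b))=\psi([a,b])\cap\Delta$$
is closed in $\Delta$ and homeomorphic to $\RR$. It is a line through $x$, contained in the stable set of $x$.
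Theorem~\ref{t.top} gives $\mu(K)=1$.

Finally, if the periods are bounded, the set of periodic points is closed and equals $K$.
Every ergodic measure then has a generic point which is periodic, and so it is atomic.
This proves the last assertion. \qed


\begin{thebibliography}{CPT}

\bibitem[B]{B} A. Blokh, Recurrent and periodic points in dendritic Julia sets. arXiv:1201.2541.

\bibitem[CH]{CH} E. M. Coven, G. A. Hedlund, $\bar P=\bar R$ for maps of the interval.
\emph{Proc. Amer. Math. Soc.} \textbf{79} (1980), 316--318.

\bibitem[CP1]{CP1} S. Crovisier, E. Pujals, Strongly dissipative surface diffeomorphisms.
\emph{Comment. Math. Helv.} \textbf{93} (2018), 377--400. arXiv:1608.05999.

\bibitem[CP2]{CP2} S. Crovisier, E. Pujals, From zero to positive entropy. arXiv:2302.05484.

\bibitem[CPT]{CPT} S. Crovisier, E. Pujals, C. Tresser, Mildly dissipative diffeomorphisms of the disk with zero entropy.
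arXiv:2005.14278.

\bibitem[D]{D} R. Dujardin, A closing lemma for polynomial automorphisms of $\mathbb{C}^2$. arXiv:1709.01378.

\bibitem[K]{K} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{51} (1980), 137--173.

\bibitem[Pe]{Pe} Ya. Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents.
\emph{Math. USSR-Izv.} \textbf{10} (1976), 1261--1305.

\bibitem[Pu]{Pu} C. Pugh, The closing lemma. \emph{Amer. J. Math.} \textbf{89} (1967), 956--1009.

\bibitem[W]{W} G. T. Whyburn, \emph{Analytic topology}. Amer. Math. Soc. Colloq. Publ. \textbf{28}, 1942.

\bibitem[Y]{Y} L.-S. Young, A closing lemma on the interval. \emph{Invent. Math.} \textbf{54} (1979), 179--187.

\end{thebibliography}

\end{document}
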